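\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\avg}{avg}

\title{Optimal logarithmic Fourier decay for self-similar measures\\ and their smooth conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
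Consider a Diophantine IFS on $\R$ that is either real analytic or smoothly conjugate to a self-similar IFS. We show that the Fourier transform of each of its self conformal measures is $O((\log|q|)^{-1/2})$ at frequency $q$. If $d$ of the contraction ratios are independent in a Diophantine sense, the exponent improves to $(d-1)/2$. These exponents are optimal for every $d\geq2$. The main new tool is an inverse theorem: unless the decay is faster than every power of $\log|q|$, the contraction ratios are extremely close to algebraic numbers of low complexity.
\end{abstract}

\section{Introduction}

For a Borel probability measure $\nu$ on $\R$ and $q\in\R$, write
$$\F_q(\nu)=\int e^{2\pi iqx}\,d\nu(x).$$
One says that $\nu$ has \emph{logarithmic Fourier decay} if $|\F_q(\nu)|=O((\log|q|)^{-\alpha})$ as $|q|\to\infty$, for some $\alpha>0$. Many fractal measures are known to have this property, see the survey \cite{Sah}, but the available exponents are small and depend on the measure. In this paper we determine the best exponent for a large class of such measures.

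Let $\Phi=\{f_1,\dots,f_n\}$ be an IFS of $C^1$ self maps of a compact interval, with $0<|f_i'|<1$. Let $x_i$ be the fixed point of $f_i$, and put $r_i=|f_i'(x_i)|$. We assume throughout that the $x_i$ are not all equal. A \emph{self conformal measure} is the probability measure solving $\nu=\sum_i\mathbf p_i\cdot f_i\nu$ for a strictly positive probability vector $\mathbf p$. If the $f_i$ are affine, $\Phi$ and $\nu$ are called \emph{self-similar}. A $C^2$ IFS is \emph{linear} if the second derivatives of its maps vanish on its attractor. Two IFSs are $C^s$ \emph{conjugate} if a $C^s$ diffeomorphism intertwines their maps. Conjugation does not change the $r_i$.

Let $\|x\|$ be the distance from $x$ to $\Z$. The standard arithmetic hypothesis in this subject is that for some $c,l>0$,
\begin{equation}\label{eq:dio}
\max_i\|x\log r_i\|\geq c|x|^{-l}\quad\text{whenever $|x|$ is large.}
\end{equation}
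It follows from the Diophantine condition of Algom, Rodriguez Hertz and Wang \cite{ARW22}, in which the left side is replaced by $\inf_y\max_i\|x\log r_i+y\|$. It also follows from the condition of Li and Sahlsten \cite{LS}, that some $\log r_i/\log r_j$ is irrational and not Liouville. We grade it as follows.

\begin{Definition}\label{def:dio}
Let $d\geq2$. The vector $(r_1,\dots,r_n)$, and the IFS $\Phi$, are called \emph{$d$-Diophantine} if there is $l>0$ such that for all large $N$ the set
$$\Big\{a\in\Z^n:\ |a|\leq N,\ \Big|\sum_ia_i\log r_i\Big|\leq N^{-l}\Big\}$$
spans a subspace of dimension at most $n-d$. We call its elements \emph{near relations}.
\end{Definition}

Condition \eqref{eq:dio} implies that $\Phi$ is $2$-Diophantine. If $d$ of the $r_i$ are algebraic and multiplicatively independent, then $\Phi$ is $d$-Diophantine. See Claim \ref{claim:dio} for both facts. Here is our main result.

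\begin{theorem}\label{thm:main}
Let $\Phi$ be a $d$-Diophantine IFS, $d\geq2$, that is $C^{1+\gamma}$ conjugate to a self-similar IFS for some $\gamma>0$. Then every self conformal measure $\nu$ satisfies
$$|\F_q(\nu)|=O\Big(\frac1{(\log|q|)^{(d-1)/2}}\Big)\quad\text{as }|q|\to\infty.$$
In particular, under \eqref{eq:dio} we have $|\F_q(\nu)|=O((\log|q|)^{-1/2})$.
\end{theorem}

The exponent does not depend on the weights, the translations, or the Diophantine exponent $l$. The maps may overlap and may reverse orientation. For every $d$, the bound is sharp up to the multiplicative constant:

\begin{theorem}\label{thm:sharp}
Let $N_1,\dots,N_k\geq3$ be distinct integers generating a multiplicative group of rank $d\geq2$. Let $\nu$ be the self-similar measure of the $d$-Diophantine IFS
$$\Big\{\frac{x-1}{N_i},\ \frac x{N_i},\ \frac{x+1}{N_i}\Big\}_{1\leq i\leq k}\quad\text{with respective weights }\ \frac1{4k},\ \frac1{2k},\ \frac1{4k}.$$
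Then $\limsup_{q\to\infty}(\log q)^{(d-1)/2}|\F_q(\nu)|>0$.
\end{theorem}

For $(N_i)=(3,5,9)$ we have $d=2$, and Baker's theorem shows that even the condition of \cite{ARW22} holds. So $1/2$ is the optimal exponent under that condition too. The arithmetic nature of these examples is explained by the next result. A number $r$ has \emph{finite transcendence type} if there is $C$ such that $|P(r)|\geq\exp(-Q^C)$ for all $Q\geq2$ and all non-zero $P\in\Z[x]$ of degree at most $Q$ with coefficients bounded by $e^Q$.

\begin{theorem}\label{thm:trans}
Let $\Phi$ be as in Theorem \ref{thm:main}, and suppose that some $r_i$ has finite transcendence type. Then every self conformal measure satisfies $|\F_q(\nu)|=O_A((\log|q|)^{-A})$ for all $A>0$.
\end{theorem}

By the transcendence measures for $e$ and $\log2$ in \cite{Wal}, this applies for instance to $\{x/2,(x+1)/e\}$.

We now compare these results with earlier work. Li and Sahlsten \cite{LS} proved logarithmic decay for self-similar measures under their condition; see also \cite{ARW21}. The main theorem of \cite{ARW22} gives logarithmic decay, with an unspecified exponent, for every $C^2$ IFS that is Diophantine or not conjugate to a linear IFS. Lee \cite{Lee} made the method of \cite{LS} explicit, and obtained an exponent that is at most $1/54$ and tends to $0$ as the Diophantine exponent grows. Baker, Khalil and Sahlsten \cite{BKS} gave another proof via $L^2$-flattening, with an exponent depending on the Diophantine exponent and on the measure. As reported in \cite{BB26}, Paukkonen, Sahlsten and Streck have shown, in work in progress, that Diophantine self-similar measures can decay at a merely logarithmic rate along a subsequence. That phenomenon is thus due to them; we prove Theorem \ref{thm:sharp} because we need the exact exponent.

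Some arithmetic hypothesis is necessary. Self-similar measures may fail to decay at all \cite{Bre,VY}, or may decay arbitrarily slowly \cite{BB26}, although for typical contraction ratios the decay is polynomial \cite{Sol}.

In the non-linear setting, polynomial decay is now known for $C^2$ IFSs that are not $C^2$ conjugate to a linear IFS \cite{ARW23} (see also \cite{BS}). It is also known for real analytic IFSs containing a non-affine map \cite{ACWW,BB25}. Combining these two results with Theorem \ref{thm:main} gives:

\begin{Corollary}\label{cor}
Let $\Phi$ be a $C^2$ IFS satisfying \eqref{eq:dio}. Then all its self conformal measures satisfy $|\F_q(\nu)|=O((\log|q|)^{-1/2})$, except possibly if $\Phi$ is $C^2$ conjugate to a linear IFS but is not $C^{1+\gamma}$ conjugate to a self-similar IFS for any $\gamma>0$. If $\Phi$ is real analytic, the bound holds without exception.
\end{Corollary}

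Linear IFSs that are not conjugate to self-similar ones do exist \cite{ABRS}. Our method does not cover them, and for them we do not improve on \cite{ARW22}. We also do not know whether, for $d=2$, it suffices that some $\log r_i/\log r_j$ is irrational.

The proof goes as follows. In Section \ref{sec:pre} we bound $|\F_q(\nu)|$, following Varj\'u and Yu \cite{VY}, by the survival probability of a random walk on frequencies that is liable to be killed when it is far from $\Z$.

Section \ref{sec:inverse} contains the inverse theorem, Theorem \ref{thm:inverse}. If the walk survives with probability at least a negative power of $\log|q|$, then certain sparse random polynomials, evaluated at the contraction ratios, have small entropy. On the other hand, they have large entropy as functions on any nearby variety of positive dimension. This produces enough approximate equations to isolate an algebraic point. The argument descends from Pisot's use of the pigeonhole principle \cite{Sal} and from the Erd\H os--Kahane argument \cite{PSS}. Passing from small entropy to algebraic approximations is also a theme of \cite{BV}.

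In Section \ref{sec:alg} we estimate the survival probability near an algebraic point. The regions in which the walk is safe lie in convex sets, and by the product formula two of these sets can be close to each other only near a single point. So a surviving walk must essentially pass through a prescribed site after about $\log|q|$ steps. This has probability $O((\log|q|)^{-(d-1)/2})$. In Section \ref{sec:proof} we put the two parts together.

\section{The killed random walk}\label{sec:pre}

\subsection{Preliminaries}

\begin{Claim}\label{claim:dio}
\begin{enumerate}
\item Condition \eqref{eq:dio} implies that $\Phi$ is $2$-Diophantine.
\item If $r_1,\dots,r_d$ are algebraic and multiplicatively independent, then $\Phi$ is $d$-Diophantine.
\end{enumerate}
\end{Claim}

\begin{proof}
Consider near relations with a large exponent $l'$.

(1) Suppose that $n-1$ of them are independent, and let $b\in\Z^n$ be their cross product. The matrix they form has singular values $O(N)$, whose product is $|b|\geq1$. Hence $(\log r_i)_i=b/x+O(N^{n-l'})$ for some real $x$ with $|x|\asymp|b|=O(N^{n-1})$. Then $\|Nx\log r_i\|=O(N^{2n-l'})$ for all $i$. This contradicts \eqref{eq:dio} if $l'>2n+nl$ and $N$ is large.

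(2) Given $n-d+1$ independent near relations, some integer combination of them is a non-zero vector $a$ supported on the first $d$ coordinates, with $|a|=O(N^n)$ and $\sum a_i\log r_i=O(N^{n-l'})$. For large $l'$ this contradicts Baker's bound $|\sum_{i\leq d} a_i\log r_i|\geq c|a|^{-C}$ \cite[Theorem 3.1]{Bak}.
\end{proof}

Until Section \ref{sec:conclusion}, $\Phi$ is self-similar and $d$-Diophantine, $\nu$ is a self-similar measure, and
$$\Delta=(d-1)/2.$$
Constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\Phi$ and $\mathbf p$ unless we indicate otherwise. They may change from line to line.

Choose $a,b$ with $x_a\neq x_b$. Then $f_a\circ f_b-f_b\circ f_a$ is a non-zero constant $\tau_0$. Take the words of length two as a new alphabet, and merge $ab$ and $ba$ into a single letter, numbered $1$. This gives $m=n^2-1$ letters, with absolute contraction ratios $\rho=(\rho_1,\dots,\rho_m)$ and probabilities $p=(p_1,\dots,p_m)$. Self-similarity yields
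\begin{equation}\label{eq:rec}
|\F_q(\nu)|\leq p_1|\cos(\pi\tau_0q)|\,|\F_{\rho_1q}(\nu)|+\sum_{j\geq2}p_j|\F_{\rho_jq}(\nu)|.
\end{equation}
The vector $\rho$ is again $d$-Diophantine. Indeed, the map $\Z^m\to\Z^n$ that counts the original letters has rank $n$, and it sends near relations to near relations after an adjustment of $N$ and $l$. We write $z^v=\prod_j z_j^{v_j}$ for $v\in\Z^m$, and put
$$\Lambda=\max_j|\log\rho_j|,\qquad\chi=\sum_jp_j|\log\rho_j|,\qquad\kappa=\max_j\sqrt{\rho_j}<1.$$

Let $S_t$ be the random walk on $\Z^m$ with $S_0=0$ whose steps equal the basis vector $\be_j$ with probability $p_j$. Given $\xi>0$, its \emph{frequency} at time $t$ is $\xi\rho^{S_t}$. If the step taken at time $t$ is $\be_1$, the walk is \emph{killed} with probability $1-|\cos(\pi\xi\rho^{S_t})|$. The path $S_t$ remains defined after the killing. Let $G(\xi)$ be the probability that the walk is never killed, and let
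$$G^*(H)=\sup_{\xi\geq e^H}G(\xi).$$
Iterating \eqref{eq:rec}, as in \cite[Section 2]{VY}, we get
\begin{equation}\label{eq:FG}
|\F_q(\nu)|\leq G(|\tau_0q|).
\end{equation}

Given the past, the probability $k_t$ of being killed at time $t$ is comparable to $\|\xi\rho^{S_t}\|^2$. We have $\min(1,\sum_{t<T}k_t)\leq1_{\{\text{killed before }T\}}+\sum_{t<T}k_t1_{\{\text{alive at }t\}}$, and the two terms on the right have the same mean. Therefore
\begin{equation}\label{eq:kill}
\E\min\Big(1,\sum_{t<T}\|\xi\rho^{S_t}\|^2\Big)\lesssim\Prob(\text{killed before time }T).
\end{equation}
We also record that by Stirling's formula, if $v\in\Z_{\geq0}^m$ has coordinate sum $s\geq1$, then
\begin{equation}\label{eq:llt}
s^{-\frac{m-1}2}e^{-C|v-sp|^2/s}\lesssim\Prob(S_s=v)\lesssim s^{-\frac{m-1}2}e^{-c|v-sp|^2/s}.
\end{equation}

\subsection{Some effective algebraic geometry}

We use three standard facts. In each, $Q\geq2$ and $C$ depends only on the number of variables.
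\begin{enumerate}
\item[(A1)] \cite{Hei} The degrees of the irreducible components of a subset of $\C^m$ defined by equations of degree at most $Q$ add up to at most $Q^m$. An irreducible variety of degree $D$ can be defined by equations of degree at most $D$.
\item[(A2)] \cite{Kol} If $f,P_1,\dots,P_s$ have degree at most $Q$ and $f$ vanishes on the common complex zeros of the $P_i$, then $f^E=\sum A_iP_i$ with $E,\deg A_i\leq Q^C$.
\item[(A3)] \cite[Theorem 14.16]{BPR} Suppose a finite subset of $\R$ is defined by a first order formula over the reals, involving at most $Q$ integer polynomials of degree at most $Q$ with coefficients of at most $B$ bits. Then each of its elements is a root of a non-zero integer polynomial of degree at most $Q^C$ with coefficients of at most $BQ^C$ bits.
\end{enumerate}

\begin{Definition}
A \emph{$Q$-system} is a family of at most $Q$ polynomials in $\Z[z_1,\dots,z_m]$ whose degrees, and the absolute values of whose coefficients, are at most $Q$. A point $\theta\in(0,1)^m$ is \emph{$Q$-algebraic} if it is an isolated point of the complex zero set of a $Q$-system.
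\end{Definition}

The conjugates of such a $\theta$ are isolated zeros too, so $[\mathbb Q(\theta):\mathbb Q]\leq Q^m$ by (A1). By (A3), each $\theta_j$ is a root of an integer polynomial with degree and bit size at most $Q^C$, so it has logarithmic height at most $Q^C$. Liouville's inequality then gives
\begin{equation}\label{eq:liouville}
|\theta-\theta'|\geq\exp(-Q^C)\quad\text{for distinct $Q$-algebraic points }\theta,\theta'.
\end{equation}

\section{An inverse theorem for the survival probability}\label{sec:inverse}

\begin{theorem}\label{thm:inverse}
For all $A,\epsilon>0$ there is $H_0$ with the following property. If $H\geq H_0$ and $G^*(H)>H^{-A}$, then there is an $H^\epsilon$-algebraic point $\theta$ with $|\theta-\rho|\leq\exp(-H^{9/10})$.
\end{theorem}

Throughout this Section $H$ is large, $G^*(H)>H^{-A}$, and $J=\lfloor H/2\rfloor$.

\subsection{Resonant frequencies at every scale}

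For a large integer $\ell\leq\sqrt H$, consider the random function
$$X(\xi)=\min\Big(1,\sum_{t<\ell}\|\xi\rho^{S_t}\|^2\Big).$$

\begin{Lemma}\label{lem:levels}
For $1\leq j\leq J$ there are non-empty finite families $\Xi_j$ of numbers in $[e^{j-\Lambda},e^j]$, and numbers $\delta_j\geq0$, such that $\sum_j\delta_j\lesssim A\ell\log H$ and
$$\E\Big[\Big(\avg_{\xi\in\Xi_j}X(\xi\rho^w)\Big)^2\Big]\lesssim\delta_j^2\quad\text{for all $w\in\Z^m$ with }|w|\leq\sqrt\ell.$$
\end{Lemma}

\begin{proof}
Let $T=C_0\ell$, where $C_0$ is a large integer constant. Let $\delta_j$ be the minimum of
$$\E\min\Big(1,\sum_{t<3T}\|x\rho^{S_t}\|^2\Big)\quad\text{over}\quad\log x\in[j+\chi T-\Lambda,\ j+\chi T],$$
attained at $x=\xi_j$. A walk that starts from a frequency at least $e^H$ visits each of these windows. If $j$ runs through a residue class modulo $\lceil(3T+2)\Lambda\rceil$, then the stretches of $3T$ steps following the first visits are disjoint. By \eqref{eq:kill} and the strong Markov property, $H^{-A}\leq\prod(1-c\delta_j)$, where the product is over the class. Taking logarithms and summing over the classes gives the bound on $\sum\delta_j$.

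Let $V$ be the set of $v\in\Z^m$ with $|v-Tp|\leq\sqrt T$ and $\xi_j\rho^v\in[e^{j-\Lambda},e^j]$. Then $|V|\asymp T^{(m-1)/2}$. Put $\Xi_j=(\xi_j\rho^v)_{v\in V}$.

Let $y$ be a possible value of $S_t$, where $t<\ell$. By \eqref{eq:llt}, each point of $V+w+y$ is visited by time $2T$ with probability $\gtrsim|V|^{-1}\exp(-C_1|y-tp|^2/T)$, where $C_1$ is independent of $C_0$. A path visits $V+w+y$ only $O(1)$ times, since $\log\rho^v$ varies by at most $\Lambda$ on this set. The Markov property therefore gives
\begin{equation}\label{eq:shift}
\avg_{\xi\in\Xi_j}\E X(\xi\rho^{w+y})\lesssim\delta_j\exp(C_1|y-tp|^2/T).
\end{equation}
Let $W=\max_{t<\ell}\exp(C_1|S_t-tp|^2/T)$. By Hoeffding's maximal inequality, $\E W^2\lesssim1$ if $C_0$ is large. Put
$$U_t=\avg_{\xi\in\Xi_j}\min\Big(1,\sum_{s<t}\|\xi\rho^{w+S_s}\|^2\Big).$$
The increment $U_{t+1}-U_t\geq0$ is determined by $S_0,\dots,S_t$. By \eqref{eq:shift}, the conditional mean of $U_\ell-U_t$ given these is $\lesssim\delta_j\exp(C_1|S_t-tp|^2/T)$. Hence
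$$\E U_\ell^2\leq2\,\E\sum_{t<\ell}(U_{t+1}-U_t)(U_\ell-U_t)\lesssim\delta_j\,\E[WU_\ell]\lesssim\delta_j(\E U_\ell^2)^{1/2}.\qedhere$$
\end{proof}

\subsection{Varieties that pass near $\rho$}

Say that $Z\subseteq\C^m$ \emph{winds along} $u\in\Z^m$ if for every $\phi\in\R$ there is $z\in Z$ with $z^u=e^{i\phi}$ and $0<|z_j|\leq\kappa$ for all $j$.

\begin{Lemma}\label{lem:wind}
There is $C$ such that the following holds for all large $D$. Let $Z\subseteq\C^m$ be an irreducible variety of positive dimension and degree at most $D$, containing a point $z_0$ with $|z_0-\rho|\leq D^{-C}$. Then $Z$ winds along some $u$ with $|u|\leq D^C$.
\end{Lemma}

\begin{proof}
Put $\lambda_j=-\log\rho_j$. There is a constant $l_1\geq1$ such that, with $\eta=D^{-l_1}$,
\begin{equation}\label{eq:gap}
\max_j|b_j/b_k-\lambda_j/\lambda_k|\geq\eta\quad\text{whenever $b\in\Z^m$ and }1\leq b_k\leq D.
\end{equation}
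Otherwise the $m-1$ independent vectors $b_k\be_j-b_j\be_k$, $j\neq k$, would be near relations for some $N\asymp D$, although $d\geq2$.

\emph{Step 1: a parametrization.} Cutting by generic hyperplanes through $z_0$, we may assume that $Z$ is a curve. Write $z_j=e^{-\zeta_j}$. The set $Z\cap(\C^*)^m$ is path connected, and $\re\zeta$ is unbounded on it. Follow a path from $z_0$ until some $\re\zeta_j$, say $\re\zeta_1$, has moved by $\eta^2$. Along this path $\re\zeta=\lambda+O(\eta^2)$.

On the smooth projective model of $Z$, each non-constant coordinate is a map of degree at most $D$, and the genus is at most $D^2$. So there are $O(D^2)$ points at which $z_1$ is ramified or some coordinate has a zero or a pole. Put $\sigma=\eta^2D^{-3}$. Choose a point of the path at which $\re\zeta_1$ differs by at least $\sigma$ from its values at all these points. Then $z_1$ is a covering map with at most $D$ sheets over the corresponding annulus. Lifting, we get a holomorphic map $\zeta$ from the strip $|\re\tau|<\sigma$ to $\C^m$, and $b\in\Z^m$ with $1\leq b_1\leq D$, such that
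$$e^{-\zeta(\tau)}\in Z,\qquad\zeta_1(\tau)=\zeta_1(0)+\tau,\qquad\zeta(\tau+2\pi ib_1)=\zeta(\tau)+2\pi ib,\qquad\re\zeta(0)=\lambda+O(\eta^2).$$
On a disc in the strip, a non-constant $e^{-\zeta_j}$ takes each value at most $D$ times. So the image of that disc under $\zeta_j$ contains no disc of radius $\pi(D+1)$. By Bloch's theorem,
\begin{equation}\label{eq:bloch}
|\zeta'(\tau)|\lesssim D/\sigma\quad\text{for }|\re\tau|\leq\sigma/2.
\end{equation}

\emph{Step 2: a non-radial tangent.} Let $h_j=\re\zeta_j/\re\zeta_1$ and $\psi_j=\zeta_j'-h_j$. On the axis $\tau=is$, the function $\re\zeta_1$ is constant, and
$$\tfrac d{ds}\re\zeta_j=-\im\psi_j,\qquad\tfrac d{ds}\im\zeta_j=h_j+\re\psi_j.$$
Suppose $|\psi_j|<\eta D^{-2}$ for all $j$ and all $0\leq s\leq2\pi b_1$. The first identity gives $h_j=\lambda_j/\lambda_1+O(\eta/D)$ on this segment. Integrating the second then gives $b_j/b_1=\lambda_j/\lambda_1+O(\eta/D)$, contrary to \eqref{eq:gap}. So there is a first point $\tau_1$ of the segment at which $|\psi_j(\tau_1)|\geq\eta D^{-2}$ for some $j$. By the first identity, $\re\zeta(\tau_1)=\lambda+O(1/D)$.

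\emph{Step 3: the choice of $u$.} Let $B$ be the disc of radius $\sigma_1=\sigma D^{-2}$ about $\tau_1$. By \eqref{eq:bloch}, $\zeta=\zeta(\tau_1)+O(1/D)$ on $B$, so all coordinates of $z$ have modulus at most $\kappa$ there. For a positive integer $N$, let $a$ be the integer nearest to $Nh_j(\tau_1)$, and put $g=N\zeta_j-a\zeta_1$. Then
$$\re g(\tau_1)=O(1),\qquad|g'(\tau_1)|\geq N\eta D^{-2}-1,\qquad|g-g(\tau_1)|\leq N\text{ on }B.$$
By \cite[Chapter XII, \S1]{Con}, $g(B)$ contains the disc about $g(\tau_1)$ of radius $\sigma_1^2|g'(\tau_1)|^2/(6N)$. If $N$ is a large enough fixed power of $D$, this disc contains a segment of the imaginary axis of length $2\pi$. Since $e^{-g}=z^u$ for $u=N\be_j-a\be_1$, the Lemma follows.
\end{proof}

\subsection{An entropy estimate}

\begin{Proposition}\label{prop:relation}
Fix $\epsilon_0>0$, let $H$ be large in terms of $A$ and $\epsilon_0$, and let $\ell$ be an integer with $H^{\epsilon_0}\leq\ell\leq\sqrt H$. Suppose that $Z$ winds along $u$, where $|u|\leq\ell^{1/10}$. Then there is $P\in\Z[z_1,\dots,z_m]$, with degree and coefficients bounded by $\ell^2$, that does not vanish identically on $Z$ and satisfies $|P(\rho)|\leq e^{-J}$.
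\end{Proposition}

\begin{proof}
We may assume $Z\subseteq(\C^*)^m$. Fix an integer $B$ with $\sum_{s\geq1}\kappa^{Bs}\leq1/30$, and let $\mathcal T=B\Z\cap[0,\ell)$. Let $\beta>0$ be a small constant, to be chosen in terms of $A$ and $\epsilon_0$. Constants in this proof do not depend on $\beta$ unless written $C_\beta$. Let $k\in[\ell^{1/20},\ell^{1/10}]$ be a power of $2$.

Choose independently a path $S$, uniform integers $a_1,\dots,a_k\in[1,k^3]$, and variables $\omega_{t,i}$ that equal $1$ and $-1$ with probability $\beta/2$ each and vanish otherwise. Define
$$P_\omega(z)=\sum_{t\in\mathcal T}z^{S_t}\sum_{i=1}^k\omega_{t,i}z^{a_iu},\qquad Y=P_\omega(\rho).$$
We write $\mathbb H$ for Shannon entropy conditioned on $(S,a)$.

\medskip
\emph{Step 1: the restriction of $P_\omega$ to $Z$ has large entropy.} We claim that for small $\beta$,
\begin{equation}\label{eq:lower}
\mathbb H(P_\omega|_Z)\gtrsim\beta\log(1/\beta)\,k\ell.
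\end{equation}
With probability at least $1-1/k$ the $a_i$ are distinct. Fix such $(S,a)$. Let $\mathcal E$ be the event that each row $\omega_t=(\omega_{t,i})_i$ has between $\beta k/2$ and $2\beta k$ non-zero entries. Then $\Prob(\mathcal E)\geq1/2$.

Suppose that distinct $\omega,\omega'\in\mathcal E$ give the same function on $Z$, and let $t_0$ be the first row in which they differ. Put $g_t(\phi)=\sum_h(\omega_{t,h}-\omega'_{t,h})e^{ia_h\phi}$. Evaluating at a point of $Z$ with $z^u=e^{i\phi}$ and all $|z_j|\leq\kappa$, we get
$$|g_{t_0}(\phi)|\leq\sum_{t\in\mathcal T,\ t>t_0}\kappa^{t-t_0}|g_t(\phi)|\quad\text{for every }\phi.$$
By Parseval's identity, $|\omega_{t_0}-\omega'_{t_0}|\leq2\sqrt{2\beta k}/30$. So these two rows differ in at most $\beta k/100$ places. Counting row by row, a given function on $Z$ arises from at most $(200e/\beta)^{\beta k|\mathcal T|/100}$ elements of $\mathcal E$. Each of them has probability at most $\beta^{\beta k|\mathcal T|/2}$. Their total probability is thus at most $\beta^{\beta k|\mathcal T|/4}$, and \eqref{eq:lower} follows.

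\medskip
\emph{Step 2: frequencies that resonate with all the monomials.} Fix $1\leq j\leq J$. For $1\leq b\leq k^3$ and $\xi\in\Xi_j$, put
$$\bar X(b)=\avg_{\xi\in\Xi_j}X(\xi\rho^{bu}),\qquad\mu=\avg_b\bar X(b),\qquad\tau=\max(1,k\mu),\qquad W(\xi)=\prod_{i=1}^k\big(1-X(\xi\rho^{a_iu})\big).$$
Let $\bar W$ be the average of $W$ over $\Xi_j$. Since $|bu|\leq\sqrt\ell$, Lemma \ref{lem:levels} gives $\E\bar X(b)^2\lesssim\delta_j^2$ and $\E\mu^2\lesssim\delta_j^2$. Call $j$ \emph{good} if $k\mu\leq1/\beta$ and $\bar W\geq2e^{-2\tau}$. This depends only on $(S,a)$.

Condition on a path $S$ with $k\mu\leq1/\beta$. By Jensen's inequality, the mean of $\bar W$ is at least $(1-\mu)^k\geq0.9e^{-\tau}$. This exceeds $2e^{-2\tau}$ by at least $0.1e^{-1/\beta}$. Replacing $a_i$ by $a_i'$ changes $\bar W$ by at most $\bar X(a_i)+\bar X(a_i')$. So by the Efron--Stein inequality, the variance of $\bar W$ is at most $2k\avg_b\bar X(b)^2$. Applying Chebyshev's inequality to $\mu$ and to $\bar W$, we get
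\begin{equation}\label{eq:notgood}
\Prob(j\text{ is not good})\leq C(\beta k\delta_j)^2+C_\beta k\delta_j^2.
\end{equation}

For good $j$, let $\Xi_j'=\{\xi\in\Xi_j:W(\xi)\geq e^{-2\tau}\}$. It has relative size at least $e^{-2\tau}$ in $\Xi_j$. For $\xi\in\Xi_j'$ we have $X(\xi\rho^{a_iu})<1$ for all $i$, and $\sum_iX(\xi\rho^{a_iu})\leq2\tau$. Treating the cases $k\mu\geq1$ and $k\mu<1$ separately, we find
\begin{equation}\label{eq:trace}
\avg_{\xi\in\Xi_j'}\sum_iX(\xi\rho^{a_iu})\leq2k\mu+e^2\sum_i\bar X(a_i).
\end{equation}

\medskip
\emph{Step 3: most scales are quiet.} Let $c_0=e^{-\Lambda-1}/4$. Call $j$ \emph{quiet} if it is good and $\avg_{\xi\in\Xi_j'}\|\xi Y\|^2<c_0^2$. We claim that
\begin{equation}\label{eq:quiet}
\pi_j:=\Prob(j\text{ is not quiet})\lesssim(\beta k\delta_j)^2.
\end{equation}
Fix $(S,a)$ for which $j$ is good. Let $e_{t,i}(\xi)$ be the signed distance from $\xi\rho^{S_t+a_iu}$ to the nearest integer. Then $\|\xi Y\|\leq|\sum\omega_{t,i}e_{t,i}(\xi)|$. On $\Xi_j'$ the truncation in the definition of $X$ is inactive, so $\sum_te_{t,i}(\xi)^2\leq X(\xi\rho^{a_iu})$. Let $\Gamma$ be the Gram matrix of the functions $e_{t,i}$ for the uniform measure on $\Xi_j'$. Expanding the square gives
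$$\E_\omega\Big[\Big(\avg_{\xi\in\Xi_j'}\|\xi Y\|^2\Big)^2\Big]\leq\E_\omega\langle\Gamma\omega,\omega\rangle^2\leq3\beta^2(\operatorname{tr}\Gamma)^2+\beta\sum_{t,i}\Gamma_{(t,i),(t,i)}^2.$$
The trace is bounded by \eqref{eq:trace}, whose right side has second moment $\lesssim k^2\delta_j^2$. The last sum is at most $e^{4/\beta}\sum_i\bar X(a_i)^2$. Markov's inequality and \eqref{eq:notgood} now give $\pi_j\leq C(\beta k\delta_j)^2+C_\beta k\delta_j^2$. As $k$ is large in terms of $\beta$, this proves \eqref{eq:quiet}.

\medskip
\emph{Step 4: $Y$ has small entropy at resolution $e^{-J}$.} Fix $(S,a)$. If $j$ is quiet for two values $Y,Y'$, then
$$|Y-Y'|\notin[e^{-j-1}/2,\ e^{-j}/2].$$
Otherwise $\|\xi(Y-Y')\|\geq2c_0$ for all $\xi\in\Xi_j'$, contradicting the triangle inequality in $L^2(\Xi_j')$.

Let $\mathcal N$ be the set of $j\leq J$ that are not quiet, and consider the values of $Y$ with a given $\mathcal N$. As $|Y|\leq e^{C\sqrt\ell}$, they can be divided into $e^{C\sqrt\ell}$ cells of diameter at most $e^{-1}/2$. Go through $j=1,\dots,J$, and cut each cell into three equal parts when $j\in\mathcal N$. After stage $j$ all diameters are at most $e^{-j-1}/2$; for $j\notin\mathcal N$ this follows from the previous paragraph. Let $\mathcal C$ be the random variable recording $\mathcal N$ and the final cell of $Y$. The entropy of an event of probability $\pi$ is $O(\pi^{3/4})$, so by \eqref{eq:quiet},
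$$\mathbb H(\mathcal C)\leq C\sqrt\ell+\mathbb H(\mathcal N)+\E|\mathcal N|\log3\lesssim\sqrt\ell+\sum_j\min\big(1,(\beta k\delta_j)^{3/2}\big).$$
For any $x\geq0$, the sum of $k^{-1}\min(1,(kx)^{3/2})$ over all powers of two $k$ is $O(x)$. There are $\gtrsim\epsilon_0\log H$ admissible values of $k$, and $\sum\delta_j\lesssim A\ell\log H$. So for one of these values,
\begin{equation}\label{eq:upper}
\mathbb H(\mathcal C)\lesssim\sqrt\ell+(A/\epsilon_0)\,\beta k\ell.
\end{equation}

If $\beta$ is small, \eqref{eq:lower} and \eqref{eq:upper} show that $(S,a,\mathcal C)$ does not determine $P_\omega|_Z$. Hence for some $(S,a)$ there are $\omega,\omega'$ such that $P_\omega-P_{\omega'}$ is not identically zero on $Z$ and has modulus at most $e^{-J}$ at $\rho$. Multiplying by a monomial of degree $O(\sqrt\ell)$ clears the negative exponents and gives $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inverse}}

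Call an irreducible variety \emph{close} if it contains a point within $e^{-\sqrt H}$ of $\rho$. Let $\epsilon_0$ be small, and put $Q_0=\lceil H^{\epsilon_0}\rceil$. For $i=0,\dots,m$ we construct a $Q_i$-system whose members have modulus at most $e^{-J}$ at $\rho$, and such that all close components of its zero set have dimension at most $m-i$. For $i=0$ take the empty system.

Given the $i$-th system, put $D=Q_i^m$ and $\ell=D^{10C}$, where $C$ is an integer as in Lemma \ref{lem:wind}. By (A1) there are at most $D$ components, each of degree at most $D$. For each close component $Z$ of positive dimension, Lemma \ref{lem:wind} and Proposition \ref{prop:relation} provide a polynomial that is small at $\rho$ and does not vanish on $Z$. Adding all of them gives a $Q_{i+1}$-system with $Q_{i+1}=\ell^2$. A close component of the new zero set lies in a close component of the old one, and does so properly if the latter has positive dimension. This completes the induction. If $\epsilon_0$ is small, all the values of $\ell$ are admissible, and $Q=Q_m$ is at most any prescribed positive power of $H$.

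Let $P$ be the sum of the squares of the members of the last system, so that $P(\rho)\leq Qe^{-2J}$. Put $h=\lceil2H^{9/10}\rceil$. Let $\Omega$ be the compact set of points of $[0,1]^m$ at distance at least $2^{-h}$ from every real zero of $P$. Suppose $\rho\in\Omega$. Then $\min_\Omega P$ is a positive number defined by a formula with a bounded number of variables. By (A3) it is at least $2^{-hQ^C}$. This contradicts $P(\rho)\leq Qe^{-2J}$ once $Q^C\leq H^{1/20}$.

So the system has a real zero $\theta$ with $|\theta-\rho|<2^{-h}\leq\exp(-H^{9/10})$. Every component through $\theta$ is close, and hence is a point. Thus $\theta$ is $Q$-algebraic. \hfill$\Box$

\section{The survival probability near an algebraic point}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There are $\epsilon,C>0$ such that the following holds whenever $L=\log\xi$ is large. Suppose that $\theta$ is $Q$-algebraic, $2\leq Q\leq L^\epsilon$, and $|\theta-\rho|\leq\exp(-L^{9/10})$. Then for all $1\leq H\leq\sqrt L$,
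$$G(\xi)\lesssim L^{-\Delta}\big(1+Q^CH^mG^*(H)\big).$$
\end{theorem}

We fix $\xi,\theta,Q$ as in the statement. No constant below depends on them. The \emph{level} of $y\in\R^m$ is
$$\lev(y)=L+\sum_jy_j\log\theta_j.$$
If $v\in\Z^m$ and $|v|\lesssim L$, then
\begin{equation}\label{eq:compare}
\xi\rho^v=\xi\theta^v\big(1+O(Le^{-L^{9/10}})\big).
\end{equation}

\subsection{Rounding frequencies to a number field}

Let $\K=\mathbb Q(\theta)\subset\R$. We let $w$ run over the places of $\K$, with absolute values normalized to include the local degrees, so that $\prod_w|\alpha|_w=1$ for $\alpha\neq0$. Put $\xi_w=\xi$ at the place given by the inclusion $\K\subset\R$, and $\xi_w=0$ at all others. For $\alpha\in\K$ and $y\in\R^m$, define
$$\varphi_w(y)=\sum_jy_j\log|\theta_j|_w,\qquad F_\alpha(y)=\sum_w\max\big(0,\ \log|\xi_w-\alpha|_w+\varphi_w(y)\big).$$
The function $F_\alpha$ is convex. It is $1$-Lipschitz for the seminorm $\mathsf N(y)=\sum_w|\varphi_w(y)|$, and $\mathsf N(y)\leq Q^C|y|$. The next Lemma is a uniform, multidimensional form of the classical passage from near-integers to linear recurrences; compare \cite[Section 3]{VY}.

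\begin{Lemma}\label{lem:label}
There are $M_0=Q^C$ and a map $\alpha:\Z^m\to\K$, which we call the \emph{label}, such that:
\begin{enumerate}
\item $F_{\alpha(v)}(v)\leq M_0$ for all $v$.
\item Suppose that $v\in\Z_{\geq0}^m$, $|\lev(v)|\leq L^{0.85}$, and $\alpha(v+\be_j)\neq\alpha(v)$ for some $j$. Then a walk standing at $v$ is killed within $M_0$ steps with probability at least $1/M_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(P_i)$ be a $Q$-system of which $\theta$ is an isolated zero. By (A1), some polynomial $R_0$ of degree at most $Q^m$ vanishes on all the other components and has $R_0(\theta)=1$. Apply (A2) to $R_0(z)(z_j-\theta_j)$. We obtain $1\leq E\leq Q^C$ and polynomials $R,A_{ij}$ of degree at most $Q^C$ with
\begin{equation}\label{eq:null}
R(\theta)=1,\qquad R(z)(z_j-\theta_j)^E=\sum_iA_{ij}(z)P_i(z)\quad(1\leq j\leq m).
\end{equation}
This is a linear system for the coefficients of $R$ and $A_{ij}$. It has size $Q^C$, and its entries lie in $\K$ and have height at most $Q^C$. By Cramer's rule we may take $R=\sum_u R_uz^u$ with $R_u\in\K$ of height at most $Q^C$. Let $\sigma:\K\to\C$ be an embedding other than the inclusion, so that $\sigma\theta_j\neq\theta_j$ for some $j$. Applying $\sigma$ to the coefficients in \eqref{eq:null} and evaluating at $\theta$ gives $(\sigma R)(\theta)=0$.

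Write $\xi\theta^v=N(v)+e(v)$ with $N(v)\in\Z$ and $|e(v)|\leq1/2$. Put $b(v)=\sum_uR_uN(v+u)\in\K$. Then
$$b(v)=\xi\theta^v-\sum_uR_ue(v+u),\qquad\sigma b(v)=-\sum_u(\sigma R_u)e(v+u),$$
and $|b(v)|_w\leq\max_u|R_u|_w$ at the finite places. Hence
\begin{equation}\label{eq:round}
\sum_w\log^+|\xi_w\theta^v-b(v)|_w\leq Q^C.
\end{equation}
In $b_j(v)=b(v+\be_j)-\theta_jb(v)$ the terms involving $\xi$ cancel, so $\sum_w\log^+|b_j(v)|_w\leq Q^C$. By the product formula,
\begin{equation}\label{eq:dich}
b_j(v)=0\quad\text{or}\quad\exp(-Q^C)\leq|b_j(v)|\leq\exp(Q^C).
\end{equation}

Let $T$ be an integer comparable to a large fixed power of $Q$. We claim that if $|e(v')|\leq1/T$ whenever $|v'-v|\leq2T$, then $b_j(v)=0$ for all $j$. Let polynomials act on functions on $\Z^m$, with $z^u$ acting as the shift by $u$. Since $P_i(\theta)=0$, we have $P_iN=-P_ie$. Within distance $3T/2$ of $v$ this is an integer of modulus less than $1$, so it vanishes. By \eqref{eq:null}, $(z_j-\theta_j)^{E-1}b_j$ vanishes at $v+s\be_j$ for $-T\leq s\leq0$. So on this range $g(s)=\theta_j^{-s}b_j(v+s\be_j)$ agrees with a polynomial of degree less than $E$. At the first $E$ points of the range, $|g|\leq\exp(Q^C)\kappa^{T-E}$. Lagrange interpolation gives
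$$|b_j(v)|=|g(0)|\leq ET^E\exp(Q^C)\kappa^{T-E}<\exp(-Q^C),$$
and the claim follows from \eqref{eq:dich}.

Let $v_0$ be a lattice point nearest to $T^2p$, and set $\alpha(v)=\theta^{-v-v_0}b(v+v_0)$. Part (1) follows from \eqref{eq:round} and the Lipschitz bound. In the situation of part (2) we have $b_j(v+v_0)\neq0$. So $\|\xi\theta^{v'}\|>1/T$ for some $v'$ with $|v'-v-v_0|\leq2T$. By \eqref{eq:compare}, $\|\xi\rho^{v'}\|>1/(2T)$. By \eqref{eq:llt}, the walk goes from $v$ to $v'$ within $2T^2$ steps with probability $\gtrsim T^{1-m}$. It is then killed with probability $\gtrsim T^{-2}$.
\end{proof}

\subsection{The geometry of the labels}

Consider the convex sets
$$\Pi_\alpha=\{y\in\R^m:F_\alpha(y)\leq M_0\},\qquad\alpha\in\K.$$
Thus $v\in\Pi_{\alpha(v)}$, and $\Pi_0=\{\lev\leq M_0\}$. Note that $1\lesssim\mathsf N(p)\leq Q^C$. For the rest of Section \ref{sec:alg}, distances, balls and diameters refer to the seminorm
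$$|y|_*=\mathsf N(y)/\mathsf N(p),\qquad\text{for which }|p|_*=1.$$
A \emph{site} is a class of points of $\Z^m$ at mutual distance zero. The level is constant on each site.

\begin{Lemma}\label{lem:geom}
There is $M=Q^C\geq M_0$ such that:
\begin{enumerate}
\item $|y|_*\leq M|y|$ and $|\lev(y)-\lev(y')|\leq M|y-y'|_*$. A ball of radius $R\geq1$ contains at most $(MR)^m$ sites.
\item If $\alpha\neq\alpha'$ and $R\geq0$, then the set of points within distance $R$ of both $\Pi_\alpha$ and $\Pi_{\alpha'}$ has diameter at most $8R+M$.
\item From any starting point, the walk visits a given site whose level is lower by $h\geq1$ with probability $\lesssim h^{-\Delta}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The two inequalities are immediate. For $v\in\Z^m$, $\mathsf N(v)$ is at least twice the logarithmic Mahler measure of the positive number $\theta^v$. By Dobrowolski's theorem \cite{Dob}, either $\theta^v=1$ or $\mathsf N(v)\gtrsim[\K:\mathbb Q]^{-1}$. So distinct sites are $Q^{-C}$-separated, and the count follows by comparing volumes.

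(2) The numbers $x_w(y)=\log|\alpha-\alpha'|_w+\varphi_w(y)$ add up to zero, by the product formula. Hence
$$\sum_w|x_w(y)|=2\sum_w\max(0,x_w(y))\leq2\big(F_\alpha(y)+F_{\alpha'}(y)+[\K:\mathbb Q]\log2\big).$$
On the set in question, $F_\alpha$ and $F_{\alpha'}$ are at most $M_0+R\,\mathsf N(p)$. It remains to use $\mathsf N(y-y')\leq\sum_w|x_w(y)|+\sum_w|x_w(y')|$.

(3) We first show that the kernel of $|\cdot|_*$ has dimension at most $m-d$. Let $N$ be a large fixed power of $Q$. If the dimension were larger, the kernel would contain a Euclidean unit vector $y$ orthogonal to all near relations of $\rho$ for this $N$. By Dirichlet's theorem there are an integer $1\leq k\leq N/2$ and $v\in\Z^m$ with $|ky-v|\lesssim N^{-1/m}$. Then $|v|_*\leq Q^CN^{-1/m}$, so $\theta^v=1$ by the proof of (1). As $|\theta-\rho|\leq\exp(-L^{9/10})$, the vector $v$ is a near relation. Hence $v\perp y$ and $|ky-v|\geq1$, a contradiction.

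Now translate the starting point to $0$, and let $v^*\in\R p$ have the level of the given site. The points $v\in\Z^m_{\geq0}$ of this site have coordinate sum $s\asymp h$. Comparing levels gives $|v-v^*|\lesssim|v-sp|$. These points are $1$-separated in the Euclidean norm, and they lie in an affine space of dimension at most $m-d$. By \eqref{eq:llt}, the probability is
$$\lesssim h^{-\frac{m-1}2}\sum_ve^{-c|v-v^*|^2/h}\lesssim h^{-\frac{m-1}2+\frac{m-d}2}=h^{-\Delta}.\qedhere$$
\end{proof}

\subsection{Passing from one label to another}

Let $\eta>0$ be a small constant, fixed in Proposition \ref{prop:gate}. From now on $t$ is an integer with $t\geq M^{C_2}$, where $C_2$ is a constant that is large in terms of $\eta$. In particular $t$ is large and $t^\eta\geq M^4$.

\begin{Definition}
A point $y\in\R^m$ is \emph{$t$-singular} if there is no $\alpha\in\K$ such that both $y-tp$ and $y+tp$ are within $t^{3/4}$ of $\Pi_\alpha$. A path $(y_s)$ in $\Z^m$ is \emph{$t$-regular} if its label changes at most $t^\eta$ times and
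\begin{equation}\label{eq:reg}
|y_{s'}-y_s-(s'-s)p|_*\leq t^\eta|s'-s|^{1/2}\quad\text{for all }s,s'.
\end{equation}
\end{Definition}

Suppose that $t\lesssim L^{4/5}$, and that the walk stands at a point $v\in\Z^m_{\geq 0}$ with $|\lev(v)|\leq L^{0.84}$. Then
\begin{equation}\label{eq:irreg}
\Prob(\text{the next $9t$ steps are not $t$-regular, and the walk is never killed})\lesssim\exp(-ct^{\eta/2}).
\end{equation}
Indeed, by Hoeffding's inequality, \eqref{eq:reg} fails with probability $\lesssim t^2\exp(-ct^{2\eta}/M^2)$. If the label changes more than $t^\eta$ times, then Lemma \ref{lem:label}(2) applies at $\gtrsim t^\eta/M$ successive stopping times that are at least $M$ steps apart. The walk survives all of them with probability at most $\exp(-ct^\eta/M^2)$.

\begin{Proposition}\label{prop:gate}
If $\eta$ is small enough, then for every ball $B$ of radius $t$ there is a set $\mathcal G(B)$ of at most $t^{1/10}$ sites with the following property. If $(y_s)_{|s|\leq2t}$ is a $t$-regular path and $y_0$ is within $t^{2/3}$ of a $t$-singular point of $B$, then the path meets $\mathcal G(B)$.
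\end{Proposition}

\begin{proof}
Take such a path, and erase the loops from its sequence of labels. That is, let the first interval run from time $-2t$ to the last time at which the initial label occurs, and repeat from the next time. This divides $[-2t,2t]$ into at most $t^\eta+1$ consecutive intervals. The two endpoints of an interval have the same label, and different intervals have different labels. The right endpoints of all but the last interval are called \emph{breaks}.

There is a break $s_0\in[-t,t]$. Otherwise one interval, with label $\alpha$ say, contains $[-t,t]$. The chord joining the positions at its endpoints lies in $\Pi_\alpha$. By \eqref{eq:reg} it passes within $t^\eta\sqrt{2t}$ of both $y_0\pm tp$. This contradicts the assumption on $y_0$.

\medskip
\emph{Choosing a sequence of breaks.} Let $K\geq100$ be a large constant, and let $R_j=tK^{-j}$. As long as $R_{j+1}\geq t^{4\eta}$, we pass from a break $s_j$ to a break $s_{j+1}$ as follows. Say that $j$ \emph{splits} if there is a break $s'$ with
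$$3R_{j+1}\leq|s'-s_j|\leq R_j/2.$$
In that case the time windows of radius $R_{j+1}$ about $s_j$ and $s'$ are disjoint, and both lie in the window of radius $R_j$ about $s_j$. Let $s_{j+1}$ be the centre of one that contains no more breaks than the other. If $j$ does not split, let $s_{j+1}=s_j$. Each split at least halves the number of breaks in the current window. So at most $\eta\log_2t$ indices split.

\medskip
\emph{Locating them.} Suppose we know that $y_{s_j}$ lies in a given ball of radius $33R_j$. For $j=0$ this holds for the ball concentric with $B$. We count the balls of radius $33R_{j+1}$ needed to cover all possible positions of $y_{s_{j+1}}$. If $j$ splits, then $|y_{s_{j+1}}-y_{s_j}|_*\leq R_j$ by \eqref{eq:reg}, so $CK^m$ balls suffice. We claim that if $j$ does not split, then $C$ balls suffice, with $C$ independent of $K$.

Let $\alpha$ and $\alpha'$ be the labels of the intervals containing $s_j-\lfloor R_j/3\rfloor$ and $s_j+\lfloor R_j/3\rfloor$. They are distinct, since $s_j$ is a break. As $j$ does not split, both intervals have length at least $R_j/4$, and both have an endpoint within $3R_{j+1}+1$ of $s_j$. By \eqref{eq:reg}, $y_{s_j}$ is within $4R_{j+1}$ of both $\Pi_\alpha$ and $\Pi_{\alpha'}$. By Lemma \ref{lem:geom}(2), the pair $(\alpha,\alpha')$ confines $y_{s_j}$ to one ball of radius $33R_{j+1}$.

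It remains to see that there are only $O(1)$ possibilities for $\alpha$; the argument for $\alpha'$ is symmetric. Let $z\in\Pi_\alpha$ be the position at the right endpoint of the interval with label $\alpha$. It is within $34R_j$ of the centre of the given ball. By convexity and \eqref{eq:reg}, $z-R_jp/4$ is within $t^\eta\sqrt{R_j}\leq R_j/1000$ of $\Pi_\alpha$. Suppose another path yields a label $\tilde\alpha\neq\alpha$ and a point $\tilde z$ with $|z-\tilde z|_*\leq R_j/1000$. Then $z$ and $z-R_jp/4$ are both within $R_j/500$ of $\Pi_\alpha$ and of $\Pi_{\tilde\alpha}$. Lemma \ref{lem:geom}(2) gives $R_j/4\leq8R_j/500+M$, which is false. So distinct labels give $R_j/1000$-separated points in a ball of radius $34R_j$. This proves the claim.

\medskip
Let $\mathcal G(B)$ consist of the sites in the final balls, over all choices of the set of splitting indices. There are at most $\log t/\log K$ stages, and the final radius is at most $33Kt^{4\eta}$. Hence
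$$|\mathcal G(B)|\leq(2C)^{\log t/\log K}\,(CK^m)^{\eta\log_2t}\,(33KMt^{4\eta})^m.$$
This is at most $t^{1/10}$ if we choose first $K$ large, then $\eta$ small, and then $C_2$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

Choose $\epsilon$ so that $M^{C_2}\leq L^{1/100}$. Let $t_j=\lfloor(11/10)^j\rfloor$, and let $j_0\leq j\leq j_1$ be the range in which $M^{C_2}\leq t_j\leq L^{4/5}$. Let $T$ be the first time with $\lev(S_T)\leq0$. Let $Y$ be the set of sites with level in $[-2\Lambda,0]$ that are within $L^{3/5}$ of the point of $\R p$ of level zero. By Hoeffding's inequality,
\begin{equation}\label{eq:land}
\Prob(S_T\notin Y)\lesssim L^{-\Delta}.
\end{equation}
Define increasing sets $Y_{j_0}\subseteq\dots\subseteq Y_{j_1}=Y$ by
$$Y_j=\{y\in Y:\ y-5t_ip\text{ is not $t_i$-singular for any }j<i\leq j_1\}.$$

\begin{Claim}\label{claim:Y}
Let $j_0\leq j\leq j_1$. Every $y\in Y$ is $t_j$-singular, and $Y_j$ has diameter $O(t_j)$.
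\end{Claim}

\begin{proof}
Write $t=t_j$, and suppose that $y\pm tp$ are within $t^{3/4}$ of $\Pi_\alpha$. By convexity so is $y$. Since $y$ and $y+tp$ lie in $\Pi_0$, Lemma \ref{lem:geom}(2) forces $\alpha=0$. But $\lev(y-tp)\gtrsim t$, so $y-tp$ is at distance $\gtrsim t/M$ from $\Pi_0$. This is a contradiction, so $y$ is $t$-singular.

The diameter bound is clear for $j=j_1$. Let $j<j_1$ and $y\in Y_j$. For each $j<i\leq j_1$ there is $\alpha_i$ such that the segment $y-[4t_i,6t_i]p$ is within $t_i^{3/4}$ of $\Pi_{\alpha_i}$. Consecutive segments overlap in length at least $t_i$. By Lemma \ref{lem:geom}(2), all the $\alpha_i$ equal a single $\alpha$.

For different $y\in Y_j$, the segments with $i=j_1$ are translates of each other by $O(L^{3/5})$, and they have length $\asymp L^{4/5}$. By the same Lemma, $\alpha$ does not depend on $y$. Also $\alpha\neq0$, because these segments have level $\gtrsim L^{4/5}$. Finally, every $y\in Y_j$ lies in $\Pi_0$ and within $5t_{j+1}$ of $\Pi_\alpha$. One more application of Lemma \ref{lem:geom}(2) bounds the diameter.
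\end{proof}

Let $j_0<j\leq j_1$ and $t=t_j$. We bound the probability that the walk is never killed and $S_T\in Y_j\setminus Y_{j-1}$. On this event both $S_T$ and $S_T-5tp$ are $t$-singular. Consider the stretch of the path between times $T-7t$ and $T+2t$.

This stretch begins within $7Mt$ of $Y_j$, and so at one of $O((M^2t)^m)$ sites, all of level $O(L^{0.82})$. By Lemma \ref{lem:geom}(3), each of them is visited with probability $\lesssim L^{-\Delta}$. No site is visited twice. By \eqref{eq:irreg} and the strong Markov property, the case in which the stretch is not $t$-regular contributes
$$\lesssim L^{-\Delta}(M^2t)^m\exp(-ct^{\eta/2})\lesssim L^{-\Delta}t^{-1}.$$

Suppose now that the stretch is $t$-regular. By Claim \ref{claim:Y}, we can cover $Y_j\cup(Y_j-5tp)$ by $O(1)$ balls $B$ of radius $t$. Let $\mathcal G$ be the union of the sets $\mathcal G(B)$. By \eqref{eq:reg}, $S_{T-5t}$ is within $t^{2/3}$ of $S_T-5tp$. By Proposition \ref{prop:gate}, the path meets $\mathcal G$ during $[T-7t,T-3t]$, and again during $[T-2t,T+2t]$. The first of these two sites has level $O(t)$, and the level of the second is lower by $\gtrsim t$. By Lemma \ref{lem:geom}(3), and since $\Delta\geq1/2$, this case contributes
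$$\lesssim|\mathcal G|^2L^{-\Delta}t^{-\Delta}\lesssim L^{-\Delta}t^{-3/10}.$$
Summing over $j$ and using \eqref{eq:land}, we get
$$\Prob(\text{never killed},\ S_T\notin Y_{j_0})\lesssim L^{-\Delta}.$$

Finally, suppose $S_T\in Y_{j_0}$. Consider the first time at which the frequency $\xi\rho^{S_s}$ is at most $e^{H+\Lambda}$. The frequency is then at least $e^H$, and by \eqref{eq:compare} this time is within $O(H)$ of $T$. So the walk is then within $O(MH)$ of $Y_{j_0}$, at one of at most $Q^CH^m$ sites of level $O(H)$. Each of these is visited with probability $\lesssim L^{-\Delta}$. From there the walk survives with probability at most $G^*(H)$. This gives the second term in Theorem \ref{thm:alg}. \hfill$\Box$

\section{Proof of the main results}\label{sec:proof}

\subsection{Removing the dependence on $Q$}

We prove that for large $L=\log\xi$,
\begin{equation}\label{eq:final}
G(\xi)\lesssim L^{-\Delta}.
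\end{equation}
Let $C\geq1$ be admissible both in Theorem \ref{thm:alg} and in \eqref{eq:liouville}, and put $b=2C+2$. We may assume that $\epsilon\leq1/(2b)$ in Theorem \ref{thm:alg}, and that $G(\xi)>L^{-\Delta}$. Theorem \ref{thm:inverse}, applied with $H=L$, gives an $L^\epsilon$-algebraic point $\theta$ with $|\theta-\rho|\leq\exp(-L^{9/10})$. Let $Q\geq2$ be the least integer for which $\theta$ is $Q$-algebraic, and now put $H=Q^b\leq\sqrt L$.

Suppose that $Q$ exceeds a suitable constant and that $G^*(H)>H^{-m-1}$. A second application of Theorem \ref{thm:inverse} gives a $\sqrt Q$-algebraic point $\theta'$ with
$$|\theta-\theta'|\leq2\exp(-H^{9/10})<\exp(-Q^C).$$
By \eqref{eq:liouville} we have $\theta=\theta'$, contradicting the minimality of $Q$. So either $Q\lesssim1$ or $G^*(H)\leq H^{-m-1}$. In both cases $Q^CH^mG^*(H)\lesssim1$, and Theorem \ref{thm:alg} yields \eqref{eq:final}.

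\subsection{Conclusion of the proof of Theorems \ref{thm:main} and \ref{thm:trans}}\label{sec:conclusion}

Assume first that $\Phi$ is self-similar. Theorem \ref{thm:main} follows from \eqref{eq:FG} and \eqref{eq:final}.

For Theorem \ref{thm:trans}, suppose that $G^*(H)>H^{-A}$ for some $A$ and arbitrarily large $H$. One coordinate of $\rho$ equals $r_i^2$. Let $\theta$ be given by Theorem \ref{thm:inverse}. The corresponding coordinate of $\theta$ is a root of a non-zero integer polynomial $P$ with degree and bit size at most $H^{C\epsilon}$. Hence $|P(r_i^2)|\leq\exp(O(H^{C\epsilon})-H^{9/10})$. For small $\epsilon$ this contradicts the finite transcendence type of $r_i$. So for each $A$ we have $G^*(H)\leq H^{-A}$ for all large $H$, and we conclude by \eqref{eq:FG}.

In general $\nu=h\mu$, where $h$ is a $C^{1+\gamma}$ diffeomorphism, $0<\gamma\leq1$, and $\mu$ is a self-similar measure for an IFS $\{g_i\}$ with the same $r_i$. Write $\mu$ as a convex combination of the measures $g_I\mu$, over the minimal words $I$ with $|g_I'|\leq|q|^{-2/(2+\gamma)}$. On the support of $\mu$, the function $q\cdot h\circ g_I$ differs by $O(|q|^{-\gamma/(2+\gamma)})$ from an affine function whose slope has modulus $\asymp|q|^{\gamma/(2+\gamma)}$. Therefore
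$$|\F_q(\nu)|\leq\sup\big\{|\F_{q'}(\mu)|:\ |q'|\geq c|q|^{\gamma/(2+\gamma)}\big\}+O\big(|q|^{-\gamma/(2+\gamma)}\big),$$
and both Theorems follow from the self-similar case. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:sharp}}

The IFS is $d$-Diophantine by Claim \ref{claim:dio}. Self-similarity gives
$$\F_q(\nu)=\frac1k\sum_{i=1}^k\cos^2(\pi q/N_i)\,\F_{q/N_i}(\nu).$$
Let $W_t$ be the product of the first $t$ terms of an independent uniform sequence in $\{N_1,\dots,N_k\}$. Iterating, we get
$$\F_q(\nu)=\E\prod_{t\geq1}\cos^2(\pi q/W_t).$$
If $W_s=q$ for some $s$, then the factors with $t\leq s$ equal $1$. The remaining factors have product at least $c_1=\prod_{t\geq1}\cos^2(\pi3^{-t})>0$. As the integrand is non-negative,
$$\F_q(\nu)\geq c_1\Prob(W_s=q\text{ for some }s).$$

View $W_t$ as a random walk on the group generated by the $N_i$, which is isomorphic to $\Z^d$. Stop it when $\log W_t$ first exceeds a large number $L$. By Kolmogorov's inequality, with probability at least $1/2$ it stops in a fixed ball of radius $O(\sqrt L)$ in $\Z^d$. It also stops in a fixed slab of bounded width. The intersection of the ball and the slab has $O(L^{(d-1)/2})$ elements. So some $q$ with $\log q=L+O(1)$ is visited with probability $\gtrsim L^{-(d-1)/2}$. For this $q$ we have $\F_q(\nu)\gtrsim(\log q)^{-(d-1)/2}$. \hfill$\Box$

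\end{document}
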